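# Topological classification of real rational functions with critical points of arbitrary multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Natanzon, Shapiro and Vainshtein classified generic real rational functions by their gardens. We extend the classification to functions with critical points of any multiplicities and with any ramification over the real line. We assume only that no two critical points share a non-real value. Gardens are then no longer complete invariants. We find the missing invariants and prove that they suffice in every degree. The main step determines the connected components of all strata of residueless differentials of genus zero.

*Keywords*: Real rational functions; Multiple critical points; Hurwitz spaces; Residueless differentials.

## 1. Introduction

Let $f$ be a real rational function of degree $n$, considered up to a real linear fractional change of the variable. We call $f$ *pure* if each non-real critical value is taken at exactly one critical point. The multiplicities of the critical points are arbitrary, and so is the ramification over $\bar{\mathbb R}=\mathbb R\cup\infty$. The pure functions with a given number of critical values form a stratum, which covers a space of configurations of critical values. Let $\mathbb R\mathcal P_n$ be the disjoint union of these strata. Its connected components are the equisingular deformation classes of pure functions.

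The stratum with $2n-2$ critical values consists of the generic functions. Natanzon, Shapiro and Vainshtein [NSV] proved that its components correspond to gardens. Costa, Natanzon and Shapiro [CNS] extended this to any genus and allowed two conjugate critical points over a real value. In both papers all critical points are simple, and the proofs rest on the connectedness of the space of simple coverings of a disc with prescribed boundary degrees.

For multiple critical points this space is replaced by a stratum of residueless differentials $df$ on the sphere. Liu and Osserman [LO] proved connectedness when $f$ has at most one multiple pole and the other poles are not numbered. Lee [Le] classified the components of residueless strata in positive genus, and Lee and Wong [LW] treated other residue conditions. The residueless strata of genus zero are the case left open; see [CY, Problem 3.4]. We solve this problem in the finer, framed form that gluing requires, and obtain the following result. The definitions are in §2.

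**Main Theorem.** *The connected components of $\mathbb R\mathcal P_n$ are in bijection with the equivalence classes of decorated gardens of weight $n$.*

Apart from some elementary rigid cases, the decoration consists of the values of finitely many explicit monomials. It is trivial for generic functions, so the theorem contains that of [NSV]. The proof also gives the following answer to the problem in [CY].

**Corollary.** *Let $m_1,\dots,m_k$ and $a_1\ge\dots\ge a_r$ be positive integers with $d=\sum m_j>a_1$ and $\sum a_i=d+k-2$. Assume that $r\ge4$, or that $r=3$ and $d>k$. Consider the residueless differentials on the sphere with numbered zeros of orders $a_i$ and numbered poles of orders $m_j+1$. Their space has two components if $a_1\ge d-2$ and $a_2,\dots,a_r$ are even. Otherwise it is connected.*

Several ingredients have precedents. The invariants of framings for strata without residue conditions are due to Boissy [Bo]. The sign in the Corollary extends Zapponi's invariant [Za]; see also [CGPT]. The reduction to four branch points follows the strategy of [LO]. The main new point is that there are no further invariants.

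In §2 we define decorated gardens and state Theorem 1, which classifies framed coverings. In §3 we deduce the Main Theorem from it. Theorem 1 is proved in §§4–6, and §7 describes what remains open.

## 2. Topological Invariants of Pure Real Rational Functions

### 2.1. Types and classes

A *type* is a list of integers $(m_1,\dots,m_k;e_1,\dots,e_r)$ with
$$m_j\ge1,\qquad d\ge e_1\ge\dots\ge e_r\ge2,\qquad \sum a_i=d+k-2,$$
where $d=\sum m_j$ and $a_i=e_i-1$. Put $\delta_i=d-e_i$.

Let $\mathcal R$ be the space of complex rational functions of this type, up to a linear fractional change of the variable. Such a function has numbered poles $p_j$ of orders $m_j$. Its other critical points $x_i$ are numbered and have local degrees $e_i$ and distinct values $v_i$. The $v_i$ remain local coordinates when they coincide, so requiring them to be distinct does not affect the components.

A *framing* is a choice, at each pole, of one of the $m_j$ germs of the preimage of the positive ray. Framed functions form a space $\widehat{\mathcal R}$, on which $\Gamma=\bigoplus\mathbb Z/m_j$ acts. The loop $e^{i\theta}f$ shows that $(1,\dots,1)\in\Gamma$ preserves every component.

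We now define the *classes* of a type. Call a type *rigid* if $r\le2$, or if $r=3$ and $d=k$. For rigid types the classes are the components of $\widehat{\mathcal R}$, which are easy to list.

- For $r\le1$ there is one class.
- For $r=2$, the lifts of the segment $v_1v_2$ that join $x_1$ to $x_2$ cut the sphere into $k$ faces, one for each pole. A function is determined by its *necklace* (cf. [CC]). This is the cyclic order of the faces together with their angles $2\pi\alpha_j$ at $x_1$, where $1\le\alpha_j\le m_j$ and $\sum\alpha_j=e_1$. The angles at $x_2$ are $2\pi(m_j+1-\alpha_j)$. A class is a necklace with a framing modulo $(1,\dots,1)$.
- For $r=3$ and $d=k$ the covering is unique [LO, Lemma 2.1]. A class is a numbering of a regular fibre modulo the monodromy group.

For a nonrigid type, choose a coordinate $z$ with $x_1=\infty$. Then
$$f'=C\prod_{i\ge2}(z-x_i)^{a_i}\prod_j(z-p_j)^{-m_j-1}.$$
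A framing amounts to a choice of numbers $\lambda_j$ with $f\sim(\lambda_j/(z-p_j))^{m_j}$ at $p_j$. They satisfy
$$-m_j\lambda_j^{m_j}=C\prod_{i\ge2}(p_j-x_i)^{a_i}\prod_{l\ne j}(p_j-p_l)^{-m_l-1}.\tag{1}$$

Call the type *special* if $\delta_1\le1$. If $\delta_1=1$, let $p_0$ be the second point over $v_1$, put $m_0=-1$, and include $0$ among the indices in (2) and (4) below. For special types $f-v_1=-(C/e_1)\prod(z-p_j)^{-m_j}$. This formula and the residues of $df/(f-v_1)$ give
$$-e_1\lambda_j^{m_j}=C\prod_{l\ne j}(p_j-p_l)^{-m_l}\quad(j\neq0),\qquad m_j\prod_{l\ne j}(p_j-p_l)=e_1\prod_{i\ge2}(p_j-x_i)^{a_i}.\tag{2}$$

Regard $C$, $\lambda_j$, $p_j-x_i$ and $p_j-p_l$ $(j<l)$ as independent nonzero variables. Let $\mathbb T$ be the variety defined by (2) for special types and by (1) for the others. A *class* is a connected component of $\mathbb T$.

These components are explicit. Consider vectors $\chi\in(\mathbb Q/\mathbb Z)^k$ with $m_j\chi_j=0$ and $\sum\chi_j=0$, and put $\chi_0=0$. For a nonspecial type let $\Xi$ be the group of those $\chi$ for which
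$$a_i\chi_j=0\quad(i\ge2),\qquad B_{jl}:=(m_l+1)\chi_j+(m_j+1)\chi_l=0\quad(j\ne l).\tag{3}$$
For a special type let $\Xi$ be the group of pairs $(\chi,y)$, with $y_j\in\mathbb Q/\mathbb Z$, for which
$$a_iy_j=0\quad(i\ge2),\qquad b_{jl}:=m_l\chi_j+m_j\chi_l=y_j+y_l\quad(j\ne l).\tag{4}$$
Raise the defining equations to the rational powers $\chi_j$ and $-y_j$ and multiply them. The result is a Laurent monomial, some power of which is constant on $\mathbb T$. The variety $\mathbb T$ is a coset of a diagonalizable group, cut out by independent equations. Hence it has $|\Xi|$ components, and these monomials separate them.

A special type is called *odd* if $e_2,\dots,e_r$ are odd. In this case $\chi=0$, $y_j\equiv\frac12$ gives the monomial
$$\Delta=\prod_{j<l}(p_j-p_l)\Big/\prod_{j}\prod_{i\ge2}(p_j-x_i)^{a_i/2},$$
whose square depends only on the type.

**Theorem 1.** *For every type, the map that sends a framed function to its class induces a bijection from the components of $\widehat{\mathcal R}$ to the classes. In particular, for a nonrigid type there are exactly $|\Xi|$ components.*

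Through this bijection, changes of framing and of numbering act on classes.

### 2.2. Abstract decorated gardens

A *garden* consists of the following data, all invariant under complex conjugation.

1. A finite directed graph $S\subset\bar{\mathbb C}$ containing $\bar{\mathbb R}$. Its vertices have valency at least four, and circles without vertices (*ovals*) are allowed. Each component of the complement, called *pants*, lies either to the left of all its boundary edges (*positive* pants) or to the right of all of them.
2. A continuous map $\pi\colon S\to\bar{\mathbb R}$ that is locally increasing along edges and ovals. Up to homeomorphisms, it is recorded by the cyclic order of the images of the vertices and by the number of full turns of each edge and oval. These are the labels and weights of [NSV].
3. Marked points in each pants, with numbers $e_i$ that form a type together with the degrees $m_j$ of $\pi$ on the boundary cycles.

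The *weight* is the sum of the numbers $d$ over the positive pants. An *equivalence* is an orientation-preserving homeomorphism of $\bar{\mathbb C}$ that commutes with conjugation and preserves the data, up to an orientation-preserving homeomorphism of the target $\bar{\mathbb R}$.

Fix a point $*\in\bar{\mathbb R}$ that is not the image of a vertex. For each positive pants, number the boundary cycles and the marked points, and choose a preimage of $*$ on each cycle. A *decoration* assigns to each positive pants a class of its type. When the choices are changed, the class changes by the corresponding renumbering or element of $\Gamma$. Moving $*$ carries its preimages along, and a full turn acts trivially on classes. Hence equivalences act on decorations.

### 2.3. The decorated garden of a function

For a pure function $f$, take $S=f^{-1}(\bar{\mathbb R})$ and $\pi=f|_S$, and mark the critical points with non-real values. Each positive pants is a branched covering of the upper hemisphere. Identify this hemisphere with the unit disc so that $*=1$. Then cap the $j$th boundary cycle by a disc containing one pole of order $m_j$. This gives a framed rational function, whose class decorates the pants.

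In many cases the decoration is unique. By (3), (4) and the list of rigid cases, there is only one class if $k=1$, if $d\le 2$, or if $e_r=2$ and $e_1<d$. This covers every pants of a generic function.

In general the decoration cannot be omitted. Take a positive pants of type $(1,2,3,4,5;15,3,3)$, bounded by $\bar{\mathbb R}$ (of degree 1) and by four ovals that bound discs. Turning the ovals identifies all framings, but no equivalence changes $\Delta$. So exactly two components of $\mathbb R\mathcal P_{29}$ have this garden.

## 3. Realization Theorem and Connected Components of $\mathbb R\mathcal P_n$

Assuming Theorem 1, we prove the two halves of the Main Theorem.

**Theorem 2.** *Every decorated garden of weight $n$ comes from a function in $\mathbb R\mathcal P_n$.*

*Proof.* For each positive pants choose a framed function of the prescribed class, and restrict it over a large disc. Identify the disc with the upper hemisphere so that all the critical values obtained are distinct. Identify its preimage with the pants so that the boundary map is $\pi$ and the framing gives the chosen preimages of $*$. Extend by conjugation. We obtain a real branched covering, and we pull back the complex structure. ∎

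**Theorem 3.** *Two pure functions lie in the same component if and only if their decorated gardens are equivalent.*

*Proof.* Along a path in a stratum the garden changes by an isotopy and the classes stay constant.

Conversely, suppose the decorated gardens of $f_0$ and $f_1$ are equivalent. After a motion of the real critical values, we may assume that the equivalence $\varphi$ satisfies $f_1\varphi=f_0$ on $S$. By Theorem 1, for each positive pants some motion of its critical values takes the framed covering of $f_0$ to that of $f_1$. Perform these motions simultaneously, together with their conjugates. Collisions of values from different pants have real codimension two, so they can be avoided.

At the end, the two functions are isomorphic on each pants. These isomorphisms preserve the framings, so they agree with $\varphi$ on the boundary. They therefore glue to a real linear fractional map. ∎

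## 4. Degenerations and Moves

### 4.1. Gluing

Let $r\ge3$. Call a set $N$ of poles *$i$-admissible* if
$$\#N\le e_i\le\sum_{j\in N}m_j,\qquad \#N\ge e_i-\delta_h\quad\text{for all }h\ne i.$$
Since $e_i-\delta_h=k-\sum_{h'\ne i,h}a_{h'}$, the last condition holds whenever $k-\#N\le a_r$. Put
$$E=\sum_{j\in N}(m_j+1)-e_i.$$

There is an *outer* necklace with the poles $N$ and with points $x_i$ and $y$ of local degrees $e_i$ and $E$; here $E=1$ is allowed. The other critical points, the other poles and a new pole of order $E$ form an *inner* type, of degree $d+\#N-e_i$. Replace a neighbourhood of $y$ by a scaled-down copy of an inner function. The result is a function of the original type.

Any $N$ with $\#N=\min(e_r,k)$ is $r$-admissible. By induction every type is therefore realized, as is known [GT].

Rotating the inner function runs through the $E$ possible gluings. So the resulting component of $\mathcal R$ depends only on the components of the two pieces. After $E$ full turns we obtain a loop in $\mathcal R$. It shifts the framings of all poles outside $N$ by $E$ and fixes the others.

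### 4.2. Configurations

Let $r=3$. In this subsection the order of the $e_i$ plays no role. Suppose $v_1,v_2,v_3$ are the vertices of a triangle. The preimage of its exterior consists of $k$ discs, one around each pole, which we call *faces*. A face $F$ is *simple* if $m_F=1$ and *multiple* otherwise. Let $\alpha_i(F)$ be the number of its corners at $x_i$.

Assume that some lift of the side $v_2v_3$ joins $x_2$ to $x_3$, and make this side short. Consider the piece containing $x_2,x_3$ over a small disc around the side, and the piece containing $x_1$ over the complement. Since the source is a sphere, they meet along exactly one circle. Thus $f$ is glued from two necklaces. These are recorded by a *configuration*, which consists of:

- a cyclic sequence $N$ of faces with *lengths* $|F|=m_F+1-\alpha_1(F)\in[1,m_F]$, where $\sum_N\alpha_1=e_1$;
- a row $D$ of the remaining faces, with positive weights satisfying $\alpha_2(F)+\alpha_3(F)=m_F+1$, such that $u=e_3-\sum_D\alpha_3$ and $u^*=e_2-\sum_D\alpha_2$ are positive.

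By §4.1, every configuration determines a component of $\mathcal R$. Two configurations are *equivalent* if they determine the same one. A face of $N$ is *full* if $|F|=m_F$.

The gluing circle has degree $u+u^*-1$. View it as a circle of this length, tiled by the faces of $N$ as intervals with integer ends. An integer point is a *joint* if it is an end of a face, and a *leaf* otherwise. The unit intervals are *corners*.

The part of the circle adjacent to $x_3$ is an arc of length $u-\frac12$, the *window*. It slides along the circle as $v_3$ turns about $v_2$. We consider it when one end is an integer point and the other is the midpoint of a corner; this point and this corner are called *opposite*. For $F\in N$, the numbers $\alpha_3(F)$ and $\alpha_2(F)$ count the corners of $F$ that overlap the window and its complement, respectively.

Suppose the two ends of the window are not interior to the same face. Then any two of the $x_i$ are joined by a lift of a side, and the picture is symmetric in the three indices. Three rows run from the left end of the window to its right end: the row $D$, the faces inside the window, and the faces outside it. They consist of the faces with $\alpha_1=0$, $\alpha_2=0$ and $\alpha_3=0$. One end lies in a face with $\sum\alpha_i=m_F+2$. The other end is a joint or lies in a face with $\sum\alpha_i=m_F+1$. We may therefore *reread* the picture with $x_2$ or $x_3$ in the role of $x_1$.

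Sliding the window by $\frac12$ passes one unit of $\alpha_2$ or $\alpha_3$ from the face with $\sum\alpha_i=m_F+2$ to the other end. If that end is a joint, the unit goes to the nearest face of the row on which this weight vanishes. By symmetry, a unit of $\alpha_1$ can be passed as well. This gives our basic move.

**Hops.** A *reduced configuration* is defined like a configuration, but with $\sum_N\alpha_1=e_1-1$ and $u,u^*\ge0$. Its circle has length $L=u+u^*$. Mark a left integer point $p$ and the right point $p+u$; if $uu^*=0$, require $p$ to be a joint.

To *fill* a marked leaf is to delete it, shortening its face by one. To *fill* a marked joint is to insert there, as a full face, the face at the corresponding end of $D$. The rule above says:

*Filling $p$ and filling $p+u$ give equivalent configurations.*

We call this a *hop* from a corner to the opposite point. If the face containing the corner is not full, it gains a leaf. If it is full, it goes to the corresponding end of $D$, with the weights given by the window.

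Hops can be iterated, so that the filled point runs through $p,p+u,p+2u,\dots$. Each joint that it passes rotates $D$ by one step.

**Jumps and transfers.** Let $D$ be empty. Write $|V|$ for the total length of a block $V$ of consecutive faces.

(J) *A face $F$ can jump over an adjacent block $V$ if $a_3-|F|<|V|\le a_3$.* To see this, let the window cover $V$ and a part of $F$, and reread with $x_2$. The arc adjacent to $x_3$ then lies in $F$. Sliding it through $F$ carries $F$ to the other end of $V$.

(T) *If $F$ and $G$ are separated by a block $V$ with $a_3+2-|F|-|G|\le|V|\le a_3-1$, their lengths can be redistributed within the bounds $[1,m_F]$ and $[1,m_G]$.* This is done by hops from corners of one face to leaves of the other.

In a reduced configuration with $0<u<L$, call a face of length at least 2 *$u$-periodic* if all its translates by multiples of $u$ are faces. We use the following fact.

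(P) *If $D\ne\emptyset$ and $F$ is not $u$-periodic, then filling a leaf of $F$ is equivalent to filling some joint.*

Indeed, consider the leaves reached from $F$ by steps $\pm u$ and by changes of leaf within a face. If no step meets a joint, this set is invariant under translation by $u$. Its maximal runs of consecutive points are interiors of faces, so $F$ is periodic.

**Lemma 1.** *If $D\neq\emptyset$ and some face $F\in N$ is not full, then the configuration is equivalent to one with a shorter row $D$. If $D$ contains no simple face, this can be done without moving any simple face.*

*Proof.* Lengthen $F$ by one, to length $\mu$, obtaining a reduced configuration. By (P) we may assume that $F$ is $u$-periodic. Let $F'=F+u$.

In the original configuration, the first and last corners of $F'$ are opposite to the two joints of $F$. If $F'$ is not full, a hop from one of these corners shortens $D$.

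If $F'$ is full, the two hops send $F'$ to $D$, with $\alpha_3=1$ or $\alpha_3=\mu$. They insert the left face $X$ of $D$ just before or just after $F$, respectively. The two new values of $u$ differ by $\mu-1$. By (P) it suffices to show that the lengthened $F$ is not periodic in both cases.

Suppose it is, and identify the two circles outside $X\cup F$. Since the values of $u$ differ by $\mu-1$, some translate of $F$ in the second circle is shifted from a translate in the first by a number in $[1,\mu-1]$. These are distinct overlapping intervals, so both lie in $X\cup F$. If $m_X=\mu$, the two tilings coincide and this is impossible. Otherwise both intervals are $F$ itself, and the shift is $L-m_X\ge\mu$, again a contradiction. ∎

### 4.3. Merging critical points

Now let $r\ge3$ be arbitrary. Describe a covering by its tuple of monodromy cycles, on which braids act. Any chosen entries can be moved to the front of the tuple without changing them.

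**Lemma 2.** *For $i\ne h$, every component of $\mathcal R$ contains a tuple in which the cycles of $x_i$ and $x_h$ are adjacent and have intersecting supports. If $a_i+a_h\le d-1$, the intersection can be made a single point.*

*Proof.* Take a shortest chain $\gamma_0,\dots,\gamma_t$ of cycles, from that of $x_i$ to that of $x_h$, in which consecutive supports intersect. Move these cycles to the front.

Suppose $t\ge2$. Then $\gamma_0$ commutes with $\gamma_2,\dots,\gamma_t$, so it can be placed next to $\gamma_1$. A full twist conjugates this pair by its product. Every orbit of the product in the union of the two supports meets the support of $\gamma_0$. So some power of the twist makes $\gamma_0$ meet $\gamma_2$, which shortens the chain. This proves the first claim.

Now let $a_i+a_h\le d-1$, and suppose the two supports have at least two common points. Their union has fewer than $d$ points. Hence a third cycle meets the union and is not contained in it. These three cycles define a covering of genus zero, described by a configuration. The number of common points is $\#D+1$, and a sheet outside the union gives a face that is not full. Lemma 1 therefore reduces the intersection. ∎

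In the second case the product of the two cycles is a cycle. The factorization of a cycle into two cycles of given lengths with one common point is unique up to twists. So splitting a critical point maps the components of the *merged type*, in which $a_i,a_h$ are replaced by $a_i+a_h$, onto the components of $\mathcal R$. Loops in the merged type give loops in $\mathcal R$ with the same effect on framings.

**Lemma 3.** *Let the type be odd, let $i\ge2$, and let $N$ be $i$-admissible. The functions glued along $N$ take both values of $\Delta$. If $\#N=e_i-1$, this holds even with the outer piece fixed.*

*Proof.* The formula for $\Delta$ makes sense for both pieces, with $y$ in the role of $x_1$ for the outer one. In the degeneration, $x_i$ and $e_i$ of the points $p_j$ collapse to the new pole of the inner piece. Passing to the limit and using (2) at this pole gives
$$\Delta=\mathrm{const}\cdot\Delta_{\rm out}\Delta_{\rm in}.$$
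If $\#N=e_i$, the outer piece has $\delta_1=0$. If $\#N=e_i-1$, the inner piece does. By induction it is enough to obtain both signs for $r=2$, $\delta_1=0$.

This is Zapponi's case. The flat surface of $df/(f-v_1)$ consists of a cylinder around $x_1$ and of $k$ cylinders of circumferences $2\pi m_j$, attached in any cyclic order. Vary the $m_j$ through positive real values until two of them are exchanged. By (2), $\Delta$ returns to its initial value. Exchanging the numbers of these two poles then reverses its sign. ∎

## 5. Connected Components without Framings

**Proposition.** *For a nonrigid type, $\mathcal R$ has at most two components, and it is connected unless the type is odd.*

Together with Lemma 3, this proves the Corollary.

We begin with $r=3$. By Lemmas 1 and 2, every component contains a configuration with $\#D=\max(0,k-e_1)$.

### 5.1. Three critical points, $e_1\ge k$

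Consider configurations with $D=\emptyset$; we may assume $k\ge2$. The circle has length $a_2+a_3+1=k+\delta_1$, so there are $\delta_1$ leaves. Call a face a *unit* if it has length 1, and *long* otherwise. A long face is *saturated* if it is full or contains all the leaves.

**Lemma 4.** *A saturated face $X$ can be moved to any joint, with everything else unchanged. Any long face can be made saturated without changing the order of the other faces.*

*Proof.* Remove the long face $X$, leaving a circle of length $L=a_2+a_3+1-|X|$. The set $I=[a_3+1-|X|,a_3]\cap[0,L]$ contains two consecutive integers $u$ and $u+1$.

If $X$ contains all the leaves, jumps of these two lengths take it anywhere.

If $X$ is full, put it in $D$. Both $u$ and $u+1$ are then obtained by a choice of its weights. If one of them is $0$ or $L$, hops by the other reach every point. Otherwise, let $\phi_u(p)$ and $\phi_{u+1}(p)$ be the components obtained by filling $p$. These two functions have coprime periods, agree at joints, and are constant on the leaves of each face.

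Suppose they are not constant on joints, and let $K$ be a value taken at a joint. By the Chinese remainder theorem there is a point $p$ with
$$\phi_u(p)=K\ne\phi_u(p+1),\qquad \phi_{u+1}(p)\ne K=\phi_{u+1}(p+1).$$
One of $p$ and $p+1$ must be a joint, and the functions disagree there. This is a contradiction.

Finally, let $X$ be long but not saturated, and let it stand at $p$. If $p\pm I$ contains a leaf, (T) lengthens $X$. Otherwise $X$ can jump to every point of $p\pm I$. Since $I$ generates $\mathbb Z/L$, a leaf is eventually met. ∎

**Lemma 5.** *If $X$ is long and full, the leaves outside $X$ can be redistributed arbitrarily without changing the order of the faces.*

*Proof.* Put $X$ in $D$ as above. By Lemma 4, each tiling $\tau$ of the remaining circle defines a component. It suffices to compare $\tau=\sigma+G$ and $\tau'=\sigma+F$, where $+F$ means that $F$ is lengthened by one.

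By (P), these tilings are equivalent if, for one of the two available values of $u$, neither lengthened face is periodic. This holds if one of the values is $\pm1$ modulo $L$. By the Chinese remainder theorem, no face is periodic for both values. So we may assume that $F$ is $u$-periodic in $\tau'$, that $G$ is $u'$-periodic in $\tau$, and that $|u-u'|=1$.

Replacing $u,u'$ by $L-u,L-u'$ if necessary, assume $u\le L/2$. After a reflection we may also assume that $G$ does not lie strictly between $F=[0,\mu]$ and $F'=F+u$.

We have $F'\ne G$. Otherwise $G=[u-1,u+\mu]$ in $\tau$, and its translate by $-u'$ would properly contain the face $F=[0,\mu-1]$.

Put $\tau''=\sigma+F+G-F'$. The face $F$ is not $u$-periodic in $\tau''$, and $F'$ is not $u$-periodic in $\tau$. Hence $\tau''$ is equivalent to $\tau$.

To pass from $\tau$ to $\tau''$, one shifts by 1 all joints interior to the arc $[0,u+\mu-1]$. So no long face in this arc is common to both tilings. Some translate of $G$ by a multiple of $u'$ lies in the arc, so $G$ is not $u'$-periodic in $\tau''$. Also $F'$ is not $u'$-periodic in $\tau'$, because it is $u$-periodic there. Hence $\tau''$ is equivalent to $\tau'$. ∎

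We now prove the Proposition for $e_1\ge k$.

*Case $\delta_1=0$.* A jump over $a_3$ units is also a backward jump over $a_2$ units. So the moves include two cycles of lengths $e_2$ and $e_3$ with one common point. Such cycles generate a group containing $A_k$. It equals $S_k$ unless both lengths are odd.

*Case $\delta_1=1$.* By Lemma 4 and (T), the leaf can be given to a fixed multiple face $X$. Then only the cyclic order of the $k-1=a_2+a_3-1$ units matters. If $a_3=1$, (J) transposes neighbours.

If $a_3\ge2$, a unit can jump over $a_3$ units, or over $X$ and $a_3-2$ units. Hence it can move past two units, which gives all even permutations. If $a_3$ is odd, the first jump is an odd permutation. If $a_3$ is even and $a_2$ is odd, the rotation of the $k-1$ units is odd.

*Case $\delta_1\ge2$.* Fix a multiple face $X$ and saturate some long face. If $X$ is then a unit, give it a leaf, either by Lemma 5 or by Lemma 4 and (T). Now saturate $X$. These moves preserve the cyclic order of the simple faces. By Lemmas 4 and 5, the component now depends only on the cyclic order of the faces other than $X$.

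Next we move a multiple face $Y\ne X$ past the following face $Y'\ne X$. If $X$ and $Y$ can both be full, Lemma 4 does this. Otherwise put all the leaves in $X$ and $Y$. If $a_3=1$, use (J). If $a_3\ge2$, the range $[a_3-\delta_1,a_3-1]\cap[0,k-2]$ of (T) contains two consecutive integers $h,h+1$. Place $X$ so that $h+1$ units lie between $Y$ and $X$. Saturate $Y$ by (T), move it past $Y'$, and restore the lengths by (T).

Thus the component depends only on the cyclic order of the simple faces. It remains to transpose two consecutive ones, $Z$ and $Z'$. If $a_3=1$, use (J).

Otherwise take a configuration with $D=(Z)$ and $Z'=[0,1]$. Its circle has length $a_2+a_3-1$ and contains a leaf. Arrange the multiple faces in one block with the point $a_3$ in its interior; this is possible since $a_2,a_3\ge2$. The two corners at that point are opposite to the joints $0$ and $1$. Hops from them insert $Z$ before or after $Z'$, and leave no simple face in $D$. Lemma 1 then empties $D$ without moving simple faces. So the two orders are equivalent.

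### 5.2. Three critical points, $e_1<k$

Put $c_i=k-e_i$, $c=c_1\ge1$ and $q=d-k\ge1$. Let $s$ and $k'$ be the numbers of simple and multiple faces. Call a configuration *clean* if $D$ consists of $c$ simple faces. Then all faces of $N$ are full, and $T=s-c$ of them are simple. From $k=1+c_1+c_2+c_3+q$ we obtain
$$T=1+c_2+c_3+\sum_{F\text{ multiple}}(m_F-2),\qquad u=1+c_2+q\le u^*,\qquad u-T=k'-c_3.\tag{5}$$
In particular $s\ge2c+2$, and both $T$ and $u$ exceed every $m_F$.

Every component contains a clean configuration. To find one, start with $\#D=c$, send a simple face to the left end of $D$, and hop forward until a joint is filled. Do this $c$ times.

Until Lemma 9 we ignore the numbering of the simple faces. In a clean configuration, a simple face can then jump to an opposite joint by a hop.

**Lemma 6.** *In a clean configuration, let a simple face $Z$ be opposite to a joint. Together they cut the rest of $N$ into two blocks $U$ and $V$. Suppose the neighbour of $Z$ in $V$ is simple.*

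*(i) All simple faces of $U$ can be moved next to $Z$.*

*(ii) If all simple faces of $N$ are consecutive, the multiple faces of $U$ can be permuted cyclically.*

*Proof.* Reread the picture so that $V$ becomes the row $D$. The new circle consists of $U$, $Z$ and the old row $D$. All its faces have length 1, and it contains a run of $c+1$ simple faces.

Call a simple face at an end of $V$ a *spare*. A hop lets a simple face of the circle jump over $c$ faces, while a spare passes from one end of $V$ to the other. The direction of the jump determines the direction in which the spare passes. A jump within a run of $c+1$ simple faces does not change the circle. So while such a run exists, spares can be returned at will. Any other simple face can therefore jump repeatedly until it joins the run. Reading back proves (i).

For (ii), let the run have length $R$, so that there are $s-R$ spares. Move the faces of the run, one at a time, over an adjacent multiple face. Spares can be returned whenever $c+1$ simple faces stand on one side of it. At most $2c+2-R\le s-R$ jumps have to be made without this, so there are enough spares. ∎

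**Lemma 7.** *Every component contains a clean configuration in which the simple faces of $N$ are consecutive.*

*Proof.* Among the clean configurations of the component, choose one with a run $A$ of simple faces of maximal length $g$. Suppose $g<T$, and call the other simple faces of $N$ *strays*. We take the point opposite to a simple face in the forward direction. By maximality, no stray is opposite to a joint of $A$.

We claim that $A$ can be chosen so that a multiple face $F$ contains $\max(g,2)$ of the $g+1$ corners lying forward opposite to the joints of $A$.

Let $g\ge2$. Suppose an inner face of $A$ is opposite to a joint, or both end faces are. Then Lemma 6(i) brings a stray to $A$, contrary to maximality. So the points opposite to the faces of $A$ are leaves, except possibly one extreme point. This gives the claim.

Let $g=1$. We need a clean configuration with a simple face opposite to a leaf. If there is none, every simple face can always jump. Let $Z$ jump until the block of length $u-1$ in front of it contains another simple face, and then let that face jump. Since $u\le u^*$, it leaves the block without passing $Z$. Now the points at distances $u-2$ and $u-1$ from $Z$ are both joints. They bound a simple face, and $Z$ can jump next to it. This contradicts $g=1$, and the claim follows.

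Hop from the corners given by the claim. Each hop lengthens $A$ to $g+1$ and sends $F$ to the right end of $D$. The resulting configurations have the same circle, with $\max(g,2)$ consecutive values of $u$. If for one of these values a stray is opposite to a joint not interior to $A$, a hop reinserts $F$ there. This contradicts maximality.

So, for each run of strays, the opposite points for all these values of $u$ are either all leaves of one face or all interior joints of $A$. There are only $g$ interior joints. Hence the second possibility occurs for at most one stray, whose opposite points are then exactly these joints.

In the first case, use just two consecutive values of $u$. A run of $g'$ strays accounts for $g'+1$ leaves, and different runs account for different leaves. So a face $F'$ is opposite to at most $m_{F'}-2$ strays. Therefore
$$T-g\le\sum_{F'\ne F\text{ multiple}}(m_{F'}-2)+\varepsilon,$$
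where $\varepsilon\in\{0,1\}$ counts the exceptional stray. By (5) and the inequality $g\le m_F$, this forces $\varepsilon=1$ and $g=m_F$.

The weight $\alpha_3(F)$ then takes all the values $1,\dots,m_F$, and the exceptional stray is opposite to the joints $g,\dots,1$ of $A=[0,g+1]$, respectively. In the original configuration it was therefore opposite to a joint of $A$: to the joint $0$ if $F$ lay between it and $A$, and to the joint $g$ otherwise. This is a contradiction. ∎

Call the configurations of Lemma 7 *gathered*. Such a configuration is given by a linear order of the multiple faces, which follow the run $A$. Measure positions from the end of $A$. The faces of $A$ are then opposite to the points $u-T,\dots,u-1$.

**Lemma 8.** *All gathered configurations are equivalent, up to the numbering of the simple faces.*

*Proof.* Remove a multiple face $X$. Call the joints of the remaining multiple faces, including $0$, *cuts*. Consecutive cuts differ by less than $T$, and the last cut is at least $k'-1\ge u-T$.

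Put $X$ at the right end of $D$ with $\alpha_3=t$, and give $A$ one more face. A hop from $A$ can insert $X$ at any cut in $[u-t-T,u-t]$. Varying $t$, we see that $X$ can be moved between any two cuts in
$$I_X=[u-T-m_X,\,u-1].$$

Suppose $X$ comes first. There are cuts
$$\sigma\in[u-T+1-m_X,\,u-1-m_X],\qquad \sigma'\in[u-T,\,u-2],$$
because each interval contains $T-1$ integers and meets the range of the cuts. Lemma 6(ii), applied to the block inside the window, moves $X$ to $\sigma$. From there $X$ moves to $\sigma'$. Lemma 6(ii), applied to the block outside the window, then moves it to the last place. So only the cyclic order of the multiple faces matters.

Finally, let $X$ and $Y$ be neighbours with $m_X\ge m_Y$. Rotate the order so that the block preceding this pair has length in $[u-T-m_X,\,u-1-m_Y]$; this is possible for the same reason. When $X$ is removed, both ends of $Y$ lie in $I_X$. Hence $X$ and $Y$ can be transposed. ∎

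**Lemma 9.** *The group $G$ of renumberings of the simple faces that preserve a component is $S_s$.*

*Proof.* Take a gathered configuration. Let $Z,Z'$ be neighbours in $A$ whose opposite points are interior to the block $[0,q+k']$ of multiple faces. We show that $(ZZ')\in G$.

If both points are leaves, $Z$ hops to one and returns from the other.

Otherwise one point is the joint between multiple faces $X$ and $Y$, and the other is a leaf of $X$. Hop from one of the two corners at this leaf to $A$. This sends $X$ to $D$ and inserts a simple face $W$ in $A$. One of $Z,Z'$, depending on the corner, is now opposite to the nearest leaf of $Y$. Let it hop to that leaf, and then let $W$ hop to the former place of $X$, which restores $X$. The two choices of corner give configurations that differ by $(ZZ')$.

*Suppose $k'>c_3$.* By (5), the argument applies to all neighbours in $A$, so $G$ contains the symmetric group of $A$. Some face of $A$ is opposite to a joint. After it jumps there, so can its neighbours, and in turn all of $A$. The result is gathered. Its run contains the whole former row $D$ and $T-c\ge1$ former faces of $A$. Hence $G=S_s$.

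*Suppose $k'\le c_3$.* Then $T\ge u$. Put the window on any $u$ consecutive faces of $A$ and reread with $x_3$. The new circle consists of these faces and $D$, so its rotation belongs to $G$.

If $q\ge2$, the faces opposite to the points $1$ and $2$ can be transposed. Together with the rotations, this generates $S_s$.

If $q=1$, hop to $A$ from either corner of the only multiple face. We obtain two circles of simple faces that differ by a transposition of neighbours. Their rotations generate at least the alternating group on these faces. With the previous rotations this gives $A_s\subset G$. Since $e_1+e_2+e_3=2k+2$, some $e_i$ is even. There is a configuration whose circle about $x_i$ consists of $e_i$ simple faces, and its rotation is odd. By Lemma 8, $G=S_s$. ∎

This proves the Proposition for $r=3$.

### 5.3. More than three critical points

We use induction on $r\ge4$.

*Let $d=k$.* By [LO], the space with unnumbered poles is connected, and the monodromy group of the covering is $A_d$ or $S_d$. Moving $\infty$ around the critical values realizes this group on the poles. So there are at most two components, and only one if some $e_i$ is even.

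Suppose all $e_i$ are odd and $\delta_1\ge2$. Sending $v_r$ to infinity gives the type $(e_r,1,\dots,1;e_1,\dots,e_{r-1})$, whose space is connected by induction. Hence some loop transposes two of its simple poles. On a nearby regular fibre this loop acts as a transposition times a power of an $e_r$-cycle. This permutation is odd, so $\mathcal R$ is connected.

*Let $d>k$.* Since $a_{r-1}+a_r\le(d+k-2)/2$, we can merge these two points. The merged type is nonrigid, so there are at most two components. It remains to treat the case where the merged type is odd but the given type is not.

Suppose first that the point of degree at least $d-1$ in the merged type is $x_1$. Then $a_{r-1},a_r$ are odd and $a_2,\dots,a_{r-2}$ are even. Merge $x_2$ and $x_r$ instead, which is possible since $a_2+a_r\le k-1$. The resulting type has two critical points of even degree, so it is not odd.

Otherwise $a_{r-1}+a_r\ge d-2$, and the other $a_i$ are even. This forces $r=4$ and $d-k\le2$. If $d-k=1$, then $a_1+a_2=d-1$ and $a_3+a_4$ is odd. Merging $x_1$ and $x_2$ gives a type that is not odd.

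If $d-k=2$, all the $a_i$ equal one even number $a$, and $d=2a+2$. By Lemma 3, the two components of the merged type contain functions glued from the same outer piece, with $\#N=a$. After splitting, their inner pieces have degree $2a+1$ and three critical points of degree $a+1$. This type is neither rigid nor special, so its space is connected. Hence so is $\mathcal R$. The Proposition is proved. ∎

## 6. Framings and the Proof of Theorem 1

Fix a nonrigid type. Let $\mathbb T_0$ be the image of $\mathbb T$ when the $\lambda_j$ are forgotten. For nonspecial types it is a torus. For special types there are $1+a_2+\dots+a_r\ge3$ indices, so the only possible nonzero solution of (4) with $\chi=0$ is $y\equiv\frac12$. It occurs exactly for odd types. By the Proposition and Lemma 3, the components of $\mathcal R$ and of $\mathbb T_0$ correspond bijectively.

Once the coordinate $z$ is included in the data, the $\Gamma$-covering $\widehat{\mathcal R}\to\mathcal R$ is induced from $\mathbb T\to\mathbb T_0$. We must show that the two coverings have the same monodromy groups. So let $\chi$ be a character of $\Gamma$ that vanishes on the monodromy of a component of $\mathcal R$. We have to prove (3), or (4) for some $y$.

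We already know that $\sum\chi_j=0$. The loops of §4.1 give, for every $i$-admissible set $N$,
$$E\sum_{j\in N}\chi_j=\sum_{\{j,l\}\subset N}B_{jl}-a_i\sum_{j\in N}\chi_j=0.\tag{6}$$
For odd types we use this only with $i\ge2$, where it holds in both components by Lemma 3.

### 6.1. Special types

Let $i\ge2$ and let $J$ be a set of $e_i$ indices, possibly including $0$. The set $N=J\setminus\{0\}$ is $i$-admissible unless $0\in J$ and all poles of $N$ are simple. In that case $\chi$ vanishes on $J$. Since $E=\sum_Jm_j$, in all cases
$$\sum_{\{j,l\}\subset J}b_{jl}=0.$$

If $e_r=2$, then $b=0$ and we take $y=0$. Otherwise there are at least $e_i+2$ indices. Comparing four sets $J$ gives
$$b_{jl}-b_{j'l}-b_{jl'}+b_{j'l'}=0$$
for distinct indices. So $b_{1j}+b_{1l}-b_{jl}$ does not depend on $j,l$. Call it $2y_1$ and put $y_j=b_{1j}-y_1$. Then $b_{jl}=y_j+y_l$ and $a_i\sum_Jy_j=0$. It follows that $\kappa_i=a_iy_j$ does not depend on $j$, and that $e_i\kappa_i=0$.

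We may treat each $p$-primary part separately. Take three indices $h,j,l$ for which the $p$-adic valuations of $m_h,m_j,m_l$ do not decrease, and put $\rho=m_j/m_h$. Then $b_{jl}=\rho b_{hl}$ and $\rho b_{hj}=0$. Multiplying by $a_i$ gives $2\kappa_i=2\rho\kappa_i=0$.

So $\kappa_i=0$ if $p$ is odd or $a_i$ is even. If $p=2$ and some $a_i$ is odd, then $a_ib_{jl}=0$ gives $b=0$, and we take $y=0$. This proves (4).

### 6.2. Nonspecial types

We need one more family of loops.

**Lemma 10.** *Let $r=3$ and $e_1\ge k$. Move a face $X$ as in Lemma 4, by jumps or by hops with $D=(X)$, until it returns. Suppose the moving point goes $\omega$ times around the circle and stops at $\nu$ joints, both counted with sign. Then*
$$\bigl(\omega(a_2+a_3)-\nu a_3\bigr)\chi_X=0.$$

*Proof.* Up to isotopy, the source can be drawn with $x_1=\infty$ and with the other poles fixed on a round circle. A chord joins the ends of the window. It carries $p_X$ and separates $x_2$ from $x_3$.

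These three points stay inside the disc, so they do not wind around the other poles. The chord makes $\omega$ turns. Relative to the chord, at each joint $p_X$ passes from the right end to the left end along the window. It thus goes once around $x_3$, against the direction of the turns, and does not go around $x_2$.

By (1), the framing of $X$ is shifted by $\pm(\omega(a_2+a_3)-\nu a_3)$. The winding of $C$ and a rotation of the whole plane only add a multiple of $(1,\dots,1)$. ∎

If $X$ is full and $k$ is even, such a loop with odd $\nu$ exists. Indeed, the orbits of translation by $u$ partition the $k-1$ joints.

Now let $\delta_1\ge2$, and number the poles so that $m_1$ is the largest order. We may assume that at least two poles are multiple, since otherwise $\chi=0$. We may also assume $a_r\ge2$: if $e_r=2$, then (6) for single multiple poles gives $\chi=0$. Under these assumptions, the last admissibility condition holds whenever $\#N\ge\min(e_i,k)-2$.

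**Step 1.** *For $i\ge2$ and $j\ne1$ there is a set $N$, containing $1$ but not $j$, such that $N$ and $N\cup\{j\}$ are $i$-admissible.*

If $e_i\le k$, take $\#N=e_i-1$. Otherwise take all poles except $j$. This works because $2a_i\le d+k-3$ gives $2\delta_i\ge d-k+1\ge2m_j-1$.

**Step 2.** *We may assume that $B_{jl}=0$ for $j,l\ne1$.*

By (6), this equality holds if some $N$ avoiding $j,l$ is $r$-admissible and stays so when either or both of them are added.

If $e_r\le k$ and $m_1\ge3$, take $N\ni1$ with $\#N=e_r-2$.

If $e_r\le k$ and $m_1=2$, the claim says that $\chi$ is constant on the $k'$ double poles. Suppose it is not, so that $k'\ge3$. By (6), whenever an $r$-admissible set contains $h$ double poles with $0<h<k'$, we have $h\equiv e_r\pmod2$. Complete $h$ double poles by as many simple poles as the bound $\#N\le e_r$ allows. This gives an admissible set for $h=\min(e_r,k'-1)$. It also does for the preceding value of $h$, unless $k'=3$ and $k=e_r$. In that case $e_r$ is even and $r(k-1)\le2k+1$, so the type is $(2,2,2,1;4,4,4)$.

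If $e_r>k$, take all poles except $j,l$. This works unless $m_j+m_l>\delta_r$. Since $3\delta_r=2d-k-1+\sum a_i-3a_r$, that inequality implies
$$m_j+m_l\ge2m_1-1+\sum_{h\ne1,j,l}(2m_h-1)+\sum a_i-3a_r.$$

Altogether three families remain, and we verify (3) for them directly.

- *Type $(m,m,m-1;m+1,m+1,m+1)$.* Here $\chi_3=0$ and $\chi_1=-\chi_2$, so (3) holds.
- *Type $(m,m,m;m+2,m+1,m+1)$.* Equation (6) with $i=3$ and $\#N=2$ gives $\chi=0$.
- *Type $(m,m,m,1;m+2,m+2,m+2)$, $m\ge2$.* Omitting one multiple pole from $N$ gives $2\chi=0$. This suffices if $m$ is odd. If $m$ is even, then $a_2=a_3$ is odd, and Lemma 10 with odd $\nu$ gives $\chi=0$.

**Step 3.** Put $\theta_j=B_{1j}$ for $j\ne1$. Steps 1 and 2 and equation (6) give
$$a_i\chi_j=\theta_j,\qquad a_i\chi_1=0\qquad(i\ge2).$$
In particular $\sum\theta_j=0$. It remains to prove that all $\theta_j$ vanish. Suppose not. Then there are two multiple poles $X,Y\ne1$ with $\theta_X,\theta_Y\ne0$; let $m_X\le m_Y$.

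*Let $r\ge4$.* Merge $x_{r-1}$ and $x_r$ into a point of degree $e$. Then $2(d-e)\ge d-k\ge2m_X-1$, so Step 1 applies to the merged point with $j=X$. It gives $(a_{r-1}+a_r)\chi_X=\theta_X$. Thus $2\theta_X=\theta_X$, a contradiction.

*Let $r=3$.* Let $R$ be the set of poles other than $1$ and $X$. No $N\subset R$ can be $3$-admissible together with $N\cup\{X\}$, since (6) would give $a_3\chi_X=0$. If $e_3<k$, any $e_3-1$ poles of $R$ that include $Y$ form such a set. If $k\le e_3\le\sum_Rm_j$, then $R$ is such a set. Hence
$$e_3>\sum_Rm_j\ge m_Y+k-3,\qquad \delta_1\le\delta_3<m_1+m_X.\tag{7}$$
In particular $e_1\ge k$.

If $m_X>\delta_1$, let $X$ contain all the leaves. With $u,u+1$ as in Lemma 4, make $u+1$ forward jumps of length $u$ and $u$ backward jumps of length $u+1$. Then $\omega=0$ and $\nu=1$, so $\theta_X=0$, a contradiction.

So $m_X\le\delta_1$, and the set of all poles except $X$ is $1$-admissible. Equation (6) gives $(a_2+a_3)\chi_X=2\theta_X=0$. By Lemma 10, any loop with odd $\nu$ now gives a contradiction. Such a loop exists for even $k$, so let $k$ be odd.

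Put $X$ in $D$ with weights as equal as possible. By (7),
$$\min(u,L-u)\ge e_3-1-\lfloor m_X/2\rfloor\ge k-2.$$
The reduced circle has $\delta_1-m_X+1\le m_1$ leaves. Give as many as possible to face $1$, and the last one, if any remains, to $Y$. The faces of $R$ then form a block $[0,\ell]$ with $\ell\le k-1$. Put $Y$ last in this block.

If $k\ge5$, then $2$ is a joint and $2\pm u$ are leaves of face $1$.

If $k=3$, then $a_3\chi_Y\ne0$ excludes $e_3=m_Y+1$. Hence $e_3\ge m_Y+2$, which gives $\ell=1$ and $\min(u,L-u)\ge2$. Then $0$ is a joint and $\pm u$ are leaves of face $1$.

In both cases, hopping from face $1$ through this joint and back to face $1$ is a loop with $\nu=1$. This contradiction proves (3) and completes the proof of Theorem 1. ∎

## 7. Final Remarks

We have not removed the hypothesis of purity. Any complex rational function, restricted over a large disc, occurs as a pants of a real one. A classification of all real rational functions would therefore have to deal with the components of all Hurwitz spaces of genus zero, which are not known. Pants of positive genus are not treated here either.

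**Problem.** Extend the Main Theorem to pure real meromorphic functions of any genus. By the argument of §3, this requires a framed version of Lee's classification.
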